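\documentclass[12pt,tightenlines,eqsecnum,aps,amsmath,amssymb,nofootinbib,prd]{revtex4}

\begin{document}

\title{Black hole to white hole extensions that survive infalling matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the improved dynamics of spherically symmetric loop quantum gravity, the Schwarzschild singularity is replaced by a space-like transition to a white hole of the same mass. We show that this family of geometries cannot be crossed by a shell of radiation. For that, the minimal radius must not change with the mass, and the white hole must get lighter when the black hole gets heavier. We construct a covariant, anomaly-free effective model that meets both conditions, respects the bounds set by the area gap $\Delta$, and reduces to general relativity on both sides of the transition. We prove that in this model a black hole interior containing a self-gravitating massless scalar field of arbitrary amplitude passes smoothly into a white hole interior. Up to and across the transition the curvature is bounded by $C(1+\mathcal A^4)/\Delta$, where $\mathcal A$ is the initial amplitude and $C$ is independent of the mass.
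\end{abstract}
\maketitle

\section{Introduction}

Gambini, Olmedo and Pullin \cite{gop} used the improved quantization of \cite{gop-imp} to continue the Schwarzschild interior through a space-like transition surface into a white hole, much as in \cite{aos}. Their result concerns vacuum states sharply peaked in the mass, described on stationary slicings. The effective metric has a kink at the transition \cite{lfsw}, which other states remove \cite{gop-smooth}. Its slicing independence was examined in \cite{gop-cov}. Smooth and fully covariant versions are now known as vacuum solutions of holonomy-corrected Hamiltonians \cite{abv,bbbd,zlmy}.

It is much less clear whether the transition survives when something falls in, a question raised in \cite{gop-smooth}. In holonomy-corrected models dust generically makes the transition surface singular \cite{bdh,ab}. The known cure sends that surface to infinite proper time, so that no white hole appears \cite{ab-dust,ab}. There are general methods to couple matter to a prescribed static metric \cite{inverse}. In related models with an inner horizon, two streams of null dust have recently been shown to produce a local anti-trapped region \cite{ls}.

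Here we obtain a complete transition in the presence of matter. We first identify two obstructions, at least one of which applies to each of the extensions in \cite{gop,gop-smooth,abv,bbbd,zlmy}. We then build a model that avoids them. Its geometries are smooth and independent of the slicing, and the equal-mass transition is among them for every mass above the Planck scale. Our main result is nonlinear and has no smallness assumption. A trapped slice carrying any bounded, spherically symmetric massless scalar field evolves across the transition surface with a mass-independent curvature bound. It then stays regular until the white hole apparent horizon is approached. The model is built from the two bounds that the area gap imposes in the improved dynamics. We do not derive it from the full theory.

Section II presents the obstructions and section III the model. Section IV treats its exact solutions, its curvature and its quantum states. The scalar field is evolved in section V, and the scope of the results is discussed in section VI.

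\section{Radiation at the transition surface: two obstructions}

We set $G=c=1$ and $\lambda^2=\Delta/4\pi$. The polymerization parameter of the improved dynamics is then $\bar\rho=\lambda/r$, with $r$ the areal radius. The extensions of \cite{gop,gop-smooth,abv,bbbd,zlmy} with a space-like transition can be written as
\begin{equation}\label{bounce}
ds^2=-F(y)\,dv^2+2\,dv\,dy+r(y)^2d\Omega^2,\qquad y\in\mathbb R .
\end{equation}
Here $r(y)$ has a single minimum $r_0$, at which $F<0$. The metric approaches a Schwarzschild black hole of mass $M_B$ as $y\to+\infty$ and a white hole of mass $M_W$ as $y\to-\infty$. We call such a metric a bounce. The future directed null vector $k=-\partial_y$ generates rays that fall into the black hole and leave the white hole.

Join two bounces along a null shell at $v=0$, with the first to its past and the second to its future. The induced metric $r^2d\Omega^2$ must be the same from both sides. So the minimum of $r$ along a generator is the same too.

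Suppose also that Einstein's junction condition \cite{bi} holds asymptotically at both ends. For a shell of surface density $\sigma$, it says that the Misner--Sharp mass jumps from past to future by $-4\pi r^2\sigma\,k(r)$. Let $\mathcal E_B$ and $\mathcal E_W$ be the energies of the shell at the two ends, that is, the limits of $4\pi r^2\sigma|k(r)|$. Since $k(r)<0$ at the black hole end and $k(r)>0$ at the white hole end, we obtain the following.\footnote{This sign bookkeeping appears, for the negative Hawking flux, in the evaporation models of \cite{evap}.}

\medskip\noindent{\bf Result 1.} {\it Two bounces joined along a null shell have the same $r_0$. If Einstein's junction condition holds asymptotically at both ends, then
\begin{equation}
M_B^{(2)}-M_B^{(1)}=\mathcal E_B,\qquad M_W^{(2)}-M_W^{(1)}=-\mathcal E_W .
\end{equation}
Hence, if nearby members of a one-parameter family of bounces can be joined by shells of positive energy, $r_0$ is constant and $M_W$ is a strictly decreasing function of $M_B$.}
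\medskip

The improved dynamics gives $r_0\simeq(2M\lambda^2)^{1/3}$ and $M_W=M_B$, so it fails both conditions. Freezing $r_0$, as in \cite{smv}, does not help with the second. The shell would have to emerge with negative energy, or gravitate with the wrong sign.

Smearing the shell does not remove the first obstruction. In the covariant form of the improved dynamics \cite{bbbd,zlmy} the mass function $m$ obeys
\begin{equation}\label{holo}
(\nabla r)^2=\left(1-\frac{2m}{r}\right)\left[1+\bar\rho^2\left(1-\frac{2m}{r}\right)\right].
\end{equation}
The square bracket is non-negative and vanishes at $r=r_0(m)$. Near the transition surface, $u=r-r_0(m)$ therefore satisfies
\begin{equation}\label{ineq}
u\ge0,\qquad |(\nabla r)^2|\le {\rm const}\cdot u .
\end{equation}
Consider any matter coupling that preserves \eqref{ineq}, and a purely ingoing flux, for which $k(m)=0$. Assume that the metric is continuous and that $r$ and $m$ are $C^1$ near a point where $u=0$ and $d[r_0(m)]\neq0$. Let $l$ be the other radial null vector, with $g(k,l)=-1$.

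Since $u$ has a minimum at that point, $du=0$ there, and so $l(r)=l(r_0(m))\ne0$. Moreover $(\nabla r)^2=-2k(r)l(r)=-2k(u)l(r)$. Then \eqref{ineq} gives $|k(u)|\le{\rm const}\cdot u$ nearby. By Gr\"onwall's inequality, a ray on which $u>0$ cannot arrive at the point.

\medskip\noindent{\bf Result 2.} {\it If \eqref{ineq} holds and $dr_0/dm\ne0$, a ray carrying a nonzero, purely ingoing flux cannot reach the transition surface at a point where the metric is continuous and $r,m$ are $C^1$. This is so however weak the flux is.}

\section{Physical sector of the theory}

We keep the two bounds of the improved dynamics. No sphere has area below $\Delta$. In addition $-(\nabla r)^2\le1/\bar\rho^2$, which follows there from the replacement $K_\varphi\to\sin(\bar\rho K_\varphi)/\bar\rho$.

The gravitational fields are two scalars $z,\chi$ and a one-form $\omega^+$ on the $(t,x)$ plane, with $\omega^+\wedge dz\neq0$. The scalar $z$ is a signed radius, and $\chi$ determines the two mass functions
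\begin{equation}\label{masses}
M_B=M_0e^{\chi},\qquad M_W=M_0e^{-\chi}.
\end{equation}
We fix, in units of $\lambda$, two smooth profiles:
\begin{itemize}
\item The areal radius $r(z)$ is even and convex, with $r(0)=\lambda$, $r_{zz}(0)>0$ and $r=|z|$ for $|z|\ge2\lambda$. One can take the average of $|z-z'|$ over a suitable even distribution of $z'$.
\item The step $\theta(z)$ is non-decreasing. It vanishes exactly for $z\le\lambda$ and equals one for $z\ge2\lambda$.
\end{itemize}
Subscripts $z$ and $\chi$ will denote partial derivatives of functions of $(z,\chi)$. We define
\begin{equation}\label{defs}
\kappa=\frac{\theta(z)}{2M_B}+\frac{\theta(-z)}{2M_W},\qquad W=\kappa-\frac1r,\qquad h=2\left(\kappa+\frac{\lambda^2}{r^3}\right).
\end{equation}
The metric and the action are
\begin{equation}\label{metric}
ds^2=2h\,\omega^+\omega^-+r^2d\Omega^2,\qquad \omega^-:=dz-W\omega^+,
\end{equation}
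\begin{equation}\label{action}
S=\int\chi\,d\omega^++S_{\rm matter}[g],
\end{equation}
with minimally coupled matter. The first term is the form that the reduced Einstein action takes when the mass is used as a variable \cite{kuchar}. A mass-dependent conformal factor in the $(t,x)$ plane was used in \cite{ab-dust,ab}.

The constant $M_0$ is conserved even in the presence of matter. Adding $\int\ln M_0\,d\beta$ to the action, with $\beta$ a one-form, turns it into an integration constant \cite{ht} and changes nothing else. The two vacuum masses are then independent Dirac observables, as in the homogeneous models of \cite{bmm}. None of the constants in our curvature bounds depends on $M_0$.

The required bounds are built in. Clearly $4\pi r^2\ge\Delta$. Also $|r_z|\le1$, and
\begin{equation}\label{X}
X:=(\nabla z)^2=\frac{2W}{h}=\frac{\kappa r^3-r^2}{\kappa r^3+\lambda^2}\ \ge\ -\frac1{\bar\rho^2}.
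\end{equation}

Let $D_\pm$ be the null vectors dual to $\omega^\pm$, so that $D_-z=1$ and $D_+z=W$. The future directed ones are $D_+$ and $-D_-$. We consider radial null dust and a massless scalar field, normalized by $4\pi T_{ab}=\partial_a\phi\,\partial_b\phi-\frac12g_{ab}(\nabla\phi)^2$. For both, $T(D_+,D_-)=0$. Writing $T_\pm=4\pi r^2\,T(D_\pm,D_\pm)$, we have at fixed $z$
\begin{equation}
\delta S_{\rm matter}=\int\left[T_-\,\delta\omega^-(D_+)+T_+\,\delta\omega^+(D_-)\right]\omega^+\wedge\omega^- .
\end{equation}
Variation of $\omega^+$ and $\chi$ gives the first two of the equations
\begin{equation}\label{eom}
d\chi=T_+\,\omega^++WT_-\,\omega^-,\qquad
d\omega^+=W_\chi T_-\,\omega^+\wedge\omega^-,\qquad
d\omega^-=W_z\,\omega^+\wedge\omega^- .
\end{equation}
The third follows from them and the definition of $\omega^-$. Since $dz\ne0$, diffeomorphism invariance makes the equation of $z$ a consequence of \eqref{eom} and the matter equations. No foliation enters \eqref{metric}--\eqref{eom}, so the geometry is the same on all slicings, stationary or not.

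General relativity is recovered on both sides. For $|z|\ge2\lambda$ let $\epsilon={\rm sign}(z)$, and let $M$ be $M_B$ if $z>0$ and $M_W$ if $z<0$. Then $dM=\epsilon M\,d\chi$ and $W_\chi=-\epsilon\kappa$. In the coframe $\tilde\omega^+=\epsilon\omega^+/M$, $\tilde\omega^-=\epsilon\omega^-$, with $f=1-2M/r$, the equations become
\begin{equation}\label{einstein}
dr=\tilde\omega^-+\frac f2\,\tilde\omega^+,\qquad
dM=\tilde T_+\tilde\omega^++\frac f2\,\tilde T_-\tilde\omega^-,\qquad
d\tilde\omega^+=-\frac{\tilde T_-}{r}\,\tilde\omega^+\wedge\tilde\omega^- .
\end{equation}
These are Einstein's equations for the metric $2\tilde\omega^+\tilde\omega^-+r^2d\Omega^2$, with Misner--Sharp mass $M$ and the same Newton constant for both signs of $z$. The physical metric is
\begin{equation}
ds^2=\left(1+\frac{2M\lambda^2}{r^3}\right)2\,\tilde\omega^+\tilde\omega^-+r^2d\Omega^2 .
\end{equation}
The extra factor drops out of the equations of null dust and of the scalar field. It is close to one wherever the classical curvature is small.

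This also explains the choice \eqref{masses}. With $\pm\ln M$ as the mass variable, the classical coefficient $W=1/2M-1/r$ loses its dependence on the mass near the singularity. A collapsing and an expanding copy of general relativity can be joined there.

For the canonical form, write $\omega^+=P(dx+N^+dt)$ and $\omega^-=Q(dx+N^-dt)$. Here $Q=z'-WP$, a prime denotes $\partial_x$, and we take $P,Q>0$. Then $q=g_{xx}=2hPQ$ and $N^\pm=N^x\pm N/\sqrt q$. We impose the remaining relation $\dot z=N^-Q+N^+WP$ with a multiplier $p$. The action with a scalar field becomes
\begin{equation}
S=\int dt\,dx\left(p\dot z+\chi\dot P+\Pi\dot\phi-N^+C_+-N^-C_-\right),
\end{equation}
\begin{equation}\label{constraints}
C_+=P(Wp-\chi')+\frac14\left(\frac\Pi r+r\phi'\right)^2,\qquad
C_-=Qp-\frac14\left(\frac\Pi r-r\phi'\right)^2 .
\end{equation}
The sum $C_++C_-=pz'-P\chi'+\Pi\phi'$ generates radial diffeomorphisms, under which $C_\pm$ have density weight two. In the bracket of $C_-$ with itself, only terms with a derivative of the smearing functions survive antisymmetrization. Their coefficient is $\partial_{z'}C_-\,\partial_pC_-+\partial_{\phi'}C_-\,\partial_\Pi C_-=C_-$. These two facts give
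\begin{equation}
\{C_\pm[n_1],C_\pm[n_2]\}=C_\pm[n_1n_2'-n_2n_1'],\qquad\{C_+[n_1],C_-[n_2]\}=0 .
\end{equation}
Among the brackets of $z,\chi,P,Q$ with $C_\pm[n]$, the only terms containing $n'$ are $n'P$ in $\{P,C_+[n]\}$ and $n'Q$ in $\{Q,C_-[n]\}$. They cancel in $\{q,(C_+-C_-)[n]\}$. Therefore the Hamiltonian constraint $(C_+-C_-)/\sqrt q$ obeys the usual hypersurface deformation algebra, with structure function $1/q$.

\section{Eddington--Finkelstein coordinates: black hole to white hole transition}

When $T_-=0$, Eqs.~\eqref{eom} give locally $\omega^+=dv$, $\chi=\chi(v)$ and $T_+=d\chi/dv$. The metric is
\begin{equation}\label{vaidya}
ds^2=-2hW\,dv^2+2h\,dv\,dz+r(z)^2d\Omega^2,\qquad z\in\mathbb R .
\end{equation}
In vacuum $\chi$ is constant, which is Birkhoff's theorem for the model. For $M_B,M_W\ge\lambda$, the function $W$ vanishes only at the horizons $z=2M_B$ and $z=-2M_W$, and it is negative between them. The two future null derivatives of $r$ are $-r_z$ and $Wr_z$. So between the horizons the spheres are trapped for $z>0$ and anti-trapped for $z<0$. The transition surface $z=0$ is space-like, since $X=-1$ there. This is the causal structure found in \cite{gop}, now with a smooth metric. Equal masses correspond to $\chi=0$.

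For any smooth non-decreasing $\chi(v)$, Eq.~\eqref{vaidya} is an exact solution with ingoing null dust of non-negative energy density. It is smooth for all $z$. The radiation raises $M_B$, crosses the transition and leaves the white hole, lowering $M_W=M_0^2/M_B$. Both requirements of Result 1 are met.

We now compute the curvature, allowing for a scalar field. Put $\eta=\ln h$ and $\gamma=W\eta_\chi-W_\chi$. By \eqref{eom}, $[D_+,D_-]=-W_\chi T_-D_+-W_zD_-$. The connection of the two-dimensional metric is therefore
\begin{align}
\nabla_{D_+}D_-&=-W_zD_-, & \nabla_{D_-}D_-&=(\eta_z+\gamma T_-)D_-,\nonumber\\
\nabla_{D_-}D_+&=W_\chi T_-D_+, & \nabla_{D_+}D_+&=(D_+\eta+W_z)D_+ .\label{conn}
\end{align}
Where $W\ne0$ we define
\begin{equation}
A=rD_-\phi,\qquad B=\frac rW D_+\phi,\qquad a=\frac{W_z}{W},\qquad b=\frac{r_z}r .
\end{equation}
The dimensionless amplitudes $A$ and $B$ are the values of $r\,d\phi/dz$ along the two null directions, and $T_-=A^2$, $T_+=W^2B^2$. The wave equation reads $\nabla^2\phi(D_+,D_-)+b(WD_-\phi+D_+\phi)=0$, with $\nabla^2$ the two-dimensional Hessian. Evaluating the Hessian in its two orders gives
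\begin{equation}\label{wave}
W^{-1}D_+A=-aA-bB,\qquad D_-B=-aB-bA .
\end{equation}

From \eqref{conn}, the Gaussian curvature $K$ of the $(t,x)$ plane satisfies
\begin{equation}
-hK=(D_++W_z)(\eta_z+\gamma T_-)+D_-W_z-W_zW_\chi T_- .
\end{equation}
Using \eqref{eom} and \eqref{wave}, this becomes
\begin{equation}\label{K}
-hK=W_{zz}+W_z\eta_z+W\eta_{zz}+W^2\eta_{z\chi}(A^2+B^2)-2\gamma\, bWAB+W^2\gamma_\chi A^2B^2 .
\end{equation}
The other components of the Riemann tensor are $(1-Xr_z^2)/r^2$ and those of $\nabla^2r/r$. We evaluate the latter on the null vectors $|X|^{1/2}D_-$ and $|X|^{1/2}D_+/W$. Their half sum and half difference form the orthonormal frame adapted to $\nabla z$. Up to signs, the three components are
\begin{equation}\label{hess}
\frac{|X|}r\left[r_{zz}-r_z(\eta_z+\gamma A^2)\right],\qquad
\frac{|X|}r\left[r_{zz}-r_z(\eta_z+\gamma B^2)\right],\qquad
\frac{2(Wr_{zz}+W_zr_z)}{hr}.
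\end{equation}
No derivatives of $A$ or $B$ appear.

To estimate these expressions, set $\lambda=1$ and $w=(1+\kappa r^3)^{-1}\le1$. Assume that $M_B\ge1$ if $z>1$ and that $M_W\ge1$ if $z<-1$.

For $|z|\le2$ we have $1\le r\le2$, $h\ge1/4$ and $w\ge1/5$. The functions $r$, $W$, $h$ and their derivatives up to second order are bounded by constants that depend only on the profiles. Every component is then bounded by a constant times $w(1+A^2+B^2)^2$.

For $z\ge2$ one has explicitly
\begin{gather}
h=\frac2{r^3w},\qquad |X|=r^3w|W|,\qquad 1-X=(1+r^2)w,\qquad W_z=\frac1{r^2},\qquad W_{zz}=-\frac2{r^3},\nonumber\\
\eta_z=-\frac{3w}r,\qquad \eta_{zz}=\frac{3w(4-3w)}{r^2},\qquad\eta_{z\chi}=-\frac{3w(1-w)}r,\nonumber\\
\gamma=(1-w)\left(\frac1r+\frac1{r^3}\right),\qquad\gamma_\chi=-w\gamma .
\end{gather}
We always have $w|W|\le1/r$, and $|W|\le1/r$ when $W<0$. So in vacuum, or whenever $W<0$, each term on the right of \eqref{K} is at most a constant times $(1+A^2+B^2)^2/r^3$. The three quantities \eqref{hess} are at most $w(3+2A^2)$, $w(3+2B^2)$ and $w$, and $(1-X)/r^2\le2w$. The range $z\le-2$ follows from the symmetry $(z,\chi)\to(-z,-\chi)$. We now restore $\lambda$, so that $w=(1+\kappa r^3/\lambda^2)^{-1}$.

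\medskip\noindent{\bf Result 3.} {\it Consider a point with $W\neq0$ in a vacuum solution, or with $W<0$ in a solution with a scalar field. Assume that $M_B\ge\lambda$ if $z>\lambda$ and $M_W\ge\lambda$ if $z<-\lambda$. In the orthonormal frame adapted to $\nabla z$,
\begin{equation}\label{curv}
|R_{abcd}|\le\frac{C\,w}{\lambda^2}\,(1+A^2+B^2)^2,
\end{equation}
where $C$ depends only on the profiles $r$ and $\theta$.}
\medskip

For $|z|\ge2\lambda$ we have $w/\lambda^2=2M/(r^3+2M\lambda^2)$. The bound thus has the classical size at low curvature and saturates at the Planck scale, as in limiting curvature metrics \cite{hayward}. In vacuum, the resulting bounds on polynomial invariants extend to the horizons by continuity. The Einstein tensor, read as an effective anisotropic fluid as in \cite{gop}, obeys \eqref{curv} as well and contains no shell.

The vacuum theory can be quantized with the prescription of \cite{gop,gop-imp}, since \eqref{constraints} reduces to the Abelian constraints $p=0$ and $\chi'=0$. We take $E^x=z\,r(z)$ as the radial flux. It maps $\mathbb R$ monotonically onto $\mathbb R$ and equals $\pm r^2$ for $|z|\ge2\lambda$. Its eigenvalues $\ell_{\rm Pl}^2k_j$, with $k_j\in\mathbb Z$, label the edges of a spin network, and the physical states are spanned by $|M_B,M_W,\vec k\rangle$.

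On slicings $v=t+\int P\,dx$ the metric components are $g_{tt}=-2hW$, $g_{tx}=h(z'-2WP)$ and $g_{xx}=2hPQ$. As parametrized observables they are real for all eigenvalues, so no inequality ties $\vec k$ to the masses. The restriction of \cite{gop} to mass widths of order $M^{1/3}$ on a given spin network disappears. Define the curvature operators by evaluating the vacuum polynomial invariants on the commuting operators $\hat E^x(x_j)$, $\hat M_B$ and $\hat M_W$. Result 3 then bounds them uniformly on all superpositions of spin networks and of masses above $\lambda$.

\section{Scalar field: transition for data of arbitrary amplitude}

We now show that the transition persists with a self-gravitating scalar field. Where $W<0$ we use $z$ as time, decreasing toward the future, and we choose zero shift:
\begin{equation}
\omega^-=\tfrac12dz+Q\,dx,\qquad W\omega^+=\tfrac12dz-Q\,dx,\qquad
ds^2=\frac{-dz^2+4Q^2dx^2}{|X|}+r^2d\Omega^2 .
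\end{equation}
Equations \eqref{eom} and \eqref{wave} become the evolution system
\begin{align}
\partial_zA-\frac{A'}{2Q}&=-aA-bB, & \partial_z\chi&=\tfrac12W(A^2+B^2),\nonumber\\
\partial_zB+\frac{B'}{2Q}&=-aB-bA, & \partial_z\ln Q&=a,\label{system}
\end{align}
together with the constraint
\begin{equation}\label{constr}
\mathcal C:=\chi'-QW(A^2-B^2)=0 .
\end{equation}
Differentiation gives $\partial_z\mathcal C=\frac12W_\chi(A^2+B^2)\,\mathcal C$, so the constraint propagates. Conversely, a solution of \eqref{system} and \eqref{constr} satisfies the first and third equations in \eqref{eom}, and these imply the second because $W\ne0$. The form $(WB\,\omega^++A\,\omega^-)/r$ is then closed and defines a field $\phi$ obeying the wave equation.

We give data on a slice $z=z_0\ge2\lambda$, $x\in\mathbb R$. We call them admissible if
\begin{itemize}
\item $A$, $B$, $\chi$ and $\ln Q$ are smooth and bounded, with bounded derivatives;
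\item the constraint \eqref{constr} holds;
\item the slice is uniformly trapped, that is, $\inf 2M_B>z_0$.
\end{itemize}
The amplitude of the data is $\mathcal A=\sup_x\max(|A|,|B|)$. Any smooth $A$ and $B$ of compact support can occur. Indeed, with $Q=1$, Eq.~\eqref{constr} is an ordinary differential equation for $\chi$ that preserves $W<0$. By \eqref{einstein}, these are also data for the classical theory.

The system \eqref{system} is diagonal and hyperbolic, and we use the standard theorem for such systems \cite{majda}. Smooth data with bounded derivatives have a unique local smooth solution. It can be continued as long as it stays in a compact subset of the domain of the coefficients, here $W<0$, and its first derivatives stay bounded. Let $z_1<z\le z_0$ be the maximal range of existence.

{\it Continuation.} We claim that $z_1$ cannot be finite if $\chi$ is bounded and $\sup W<0$ on this range. Under these assumptions $a$, $a_\chi$ and $b$ are bounded. Gr\"onwall's inequality along the characteristics bounds $A$ and $B$, and the last equation in \eqref{system} bounds $\ln Q$. The constraint then bounds $\chi'$, and $\partial_z(\ln Q)'=a_\chi\chi'$ bounds $(\ln Q)'$. The $x$ derivatives of the equations for $A$ and $B$ now form a linear system for $A'$ and $B'$ with bounded coefficients and sources. All first derivatives are therefore bounded, and the solution continues.

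{\it The black hole side.} Since $W<0$, $\chi$ is non-decreasing toward the future. Hence $M_B>\lambda$ throughout. For $z\ge0$, the product $r\kappa=r\theta(z)/2M_B$ is non-increasing toward the future, and it vanishes for $|z|\le\lambda$. So $W=-(1-r\kappa)/r$ stays uniformly negative for $z\ge-\lambda$.

For $z\ge0$ we have $W_z=\kappa_z+r_z/r^2\ge r_z/r^2$ and $|W|\le1/r$. This gives the key inequality
\begin{equation}\label{key}
-a\ge b\ge0 .
\end{equation}
Put $\tau=-z$. Along their respective characteristics,
\begin{equation}\label{char}
\frac{dA}{d\tau}=aA+bB,\qquad\frac{dB}{d\tau}=aB+bA .
\end{equation}
Let $\mathcal S\ge\mathcal A$ be the supremum of $|A|$ and $|B|$ on a closed strip $z_2\le z\le z_0$, with $z_2\ge0$ and $z_2>z_1$. Integrate \eqref{char} from the initial slice and use \eqref{key}. With $I=\int|a|\,d\tau$ along the characteristic, both $|A|$ and $|B|$ are at most
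\begin{equation}
e^{-I}\mathcal A+(1-e^{-I})\,\mathcal S .
\end{equation}
This expression is non-decreasing in $I$, and $I$ has a finite upper bound $I_*$ on the strip. Thus $\mathcal S\le e^{-I_*}\mathcal A+(1-e^{-I_*})\mathcal S$, which means $\mathcal S\le\mathcal A$. The amplitude never grows on the black hole side.\footnote{Related bounds on the null derivatives of $\phi$ near the classical singularity are proved in \cite{az}.}

{\it Crossing the transition.} For $-\lambda\le z\le0$ we have $W=-1/r$, and so $a=-b=|b|$. Equation \eqref{char} and Gr\"onwall's inequality give
\begin{equation}
\max(|A|,|B|)\le\mathcal A\,\exp\left(2\int_z^0|b|\,dz\right)=\mathcal A\,\frac{r^2}{\lambda^2}\le4\mathcal A .
\end{equation}
It follows that $|\partial_z\chi|\le16\mathcal A^2/\lambda$ for all $z\ge-\lambda$, so $\chi$ is bounded there. By the continuation criterion, $z_1<-\lambda$.

{\it The white hole side.} Now $r\kappa=r\theta(-z)/2M_W$, and $M_W$ is non-increasing toward the future. For $z\le-2\lambda$ the condition $W<0$ reads $r<2M_W$, so $z_1$ is finite. The same condition gives $M_W>r\theta(-z)/2$. Since $\theta(-z_1)>0$, this bounds $\chi$ from above near $z_1$. By the continuation criterion, $W$ cannot stay uniformly negative as $z\to z_1$.

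Finally, let $M_*$ be the infimum of $M_W$ on the initial slice, and suppose that $2\lambda\le r_*<2M_*$. Choose $\delta>0$ with $r_*e^{\delta}<2M_*$. As long as $z\ge-r_*$ and $\chi$ has grown by at most $\delta$, we have $r\kappa\le r_*e^\delta/2M_*<1$ for $z\le0$. There $|a|+|b|$ is bounded by a constant independent of $\mathcal A$. Then \eqref{char} gives $|A|,|B|\le C_1\mathcal A$, and $\chi$ grows by at most $C_1^2\mathcal A^2(z_0+r_*)/\lambda$. For small $\mathcal A$ this is less than $\delta$. By continuity these bounds hold up to $z=-r_*$, and $z_1<-r_*$.

Together with Result 3, this proves our main statement.

\medskip\noindent{\bf Result 4.} {\it Admissible data of any amplitude $\mathcal A$ have a unique smooth development on $z_1<z\le z_0$, with $z_1<-\lambda$ finite. It has the following properties.
\begin{enumerate}
\item The spheres are trapped for $z>0$ and anti-trapped for $z<0$. The transition surface $z=0$ is space-like and its spheres have area $\Delta$.
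\item For $-\lambda\le z\le z_0$, in the orthonormal frame adapted to $\nabla z$,
\begin{equation}
|R_{abcd}|\le\frac{C\,(1+\mathcal A^4)}{\Delta}.
\end{equation}
The constant depends only on the profiles $r$ and $\theta$. It is independent of the masses, of $z_0$ and of the derivatives of $A$ and $B$.
\item The foliation ends only when the expanding spheres become marginal, in the sense that $\limsup_{z\to z_1}\sup_xW=0$. For $z\le-2\lambda$, $W=0$ is the white hole apparent horizon $r=2M_W$.
\item If $2\lambda\le r_*<2M_*$ and $\mathcal A$ is small enough, depending on $z_0$, $r_*$ and $M_*$, the solution reaches $r=r_*$ on the white hole side. Up to there the masses change by a relative amount $O(\mathcal A^2)$.
\end{enumerate}}
\medskip

The energy density of the field on these slices is $|X|(A^2+B^2)/16\pi r^2$. By \eqref{X} it never exceeds $\mathcal A^2/2\Delta$ on the black hole side.

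\section{Discussion}

Results 1 and 2 show that the vacuum extensions of the improved dynamics must be changed before radiation can cross them. A mass-independent minimal radius is an old idea \cite{pk,smv}, but by itself it gives curvatures of order $M/r_0^3$ and leaves the sign problem untouched. In the present model the factor $h$ limits the curvature without affecting the propagation of the scalar field. The relation $M_BM_W=M_0^2$ keeps gravity attractive on both sides. Result 1 requires some decreasing relation between the masses, but it does not single out this one. The equal-mass geometry remains a solution, although accretion moves the system away from it.

The results have several limitations. The model is effective. It obeys the bounds of the improved dynamics, but it is not obtained by substituting holonomies in the classical constraint. The profiles $r$ and $\theta$ are free, and they affect our estimates only through constants. The curvature operators of section IV are functions of the flux and the masses, and not finite-difference operators on the graph.

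The model has no regular center, so it describes accretion onto an existing black hole and not its formation from flat space. The argument of Result 1 shows that this is hard to avoid: a null shell in flat space reaches $r=0$ and cannot be matched to any bounce \eqref{bounce}. Theories with additional local degrees of freedom need not obey Birkhoff's theorem and may escape this conclusion.

For large data the curvature is finite on $z_1<z<-\lambda$, but we have no uniform bound there. We also make no claim about stability at the white hole horizon. As in any bounce \eqref{bounce}, that horizon bounds the development of the interior slices, and blue-shift effects are to be expected. Non-spherical perturbations and Hawking radiation are not included.

In summary, the black hole to white hole extension can be made smooth, slicing independent and compatible with general relativity on both sides. It then survives ingoing radiation of any smooth profile and spherical scalar fields of any amplitude, with a curvature bound through the transition that does not depend on the mass.

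\end{document}
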